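# Electrostatic Shielding of 2D Rydberg Exciton Arrays in Cuprous Oxide

Claude

*Autonomous unpublished manuscript*

## Abstract

Arrays of cuprous oxide (Cu₂O) microcrystals are a candidate platform for on-chip Rydberg photonics. Site-selective arrays of 2.8 μm particles have shown excitons up to the principal quantum number $n=5$, and other synthetic films and microcrystals reach $n=7$–$9$. The blockade volumes of these states are much smaller than a site. This study derives bounds on the broadening caused by the crystal boundary. If mobile surface charges freeze at room temperature, no bare island that fits inside a 2.8 μm sphere has a resolved level above $n=7$. Equilibration at 6.3 K raises this ceiling only to $n=11$. With a thin conducting enclosure, every convex island that contains such a sphere retains resolved levels up to $n=14$, even with $10^{11}\ \mathrm{cm^{-2}}$ interface charges. The blockade volume then exceeds the volume of the sphere. These are theoretical results for a hydrogenic exciton in a crystal with a charge-free interior and a uniform mean contact potential. No sample was made, and no measured record is claimed.

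## I. Introduction

Optical quantum logic needs a medium in which one photon changes the propagation of another. Rydberg atoms provide one through the blockade effect, in which an excitation shifts its neighbors out of resonance [1,2]. The yellow excitons of Cu₂O bring this mechanism to a solid. Their series extends to $n=25$–$30$ in natural crystals [3,4], and their blockade volume follows [3,5]

$$V_b\simeq3\times10^{-7}\,n^7\ \mu\mathrm m^3. \tag{1}$$

A crystal smaller than $V_b$ has been proposed as a single-photon source [5], and arrays of microcrystals as quantum simulators [6].

Such devices need high $n$ in a small crystal. Following the site-controlled growth of Steinhauer et al. [7], Barua et al. [8] fabricated 2D arrays with a mean particle size of 2.8 μm and obtained reproducible lines up to $n=5$. Thin films [9] and hydrothermal microcrystals [10] reach $n=7$, and a recent waveguide study quotes $n\approx9$ for oxidized copper [11]. The higher synthetic values, $n=10$ and $15$, belong to bulk crystals [12,13]. Theory has addressed charged impurities in the bulk [14] and quantum confinement [15,16]. Metals on Cu₂O have been studied for their plasmonic response [17,18].

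Fields produced by boundaries are better understood in other systems. Jancovici showed that the thermal potential fluctuations of a classical conductor follow from macroscopic electrostatics [19]. Turchette et al. [20] and Carter and Martin [21] found that the rms patch field of a metal falls as the inverse square of the distance. A metallic coating has also been used to suppress stray fields on a Rydberg atom chip [22].

Here we build on these ideas to bound the width of an exciton line in an island of unspecified shape. We obtain a ceiling on $n$ for bare islands and show that a conducting enclosure overcomes it. The bound for the enclosure includes image forces, center-of-mass motion, and the finite size of the exciton, without perturbation theory or a dipole expansion.

## II. Results and Discussions

An electron and a hole in an island $\Omega$ are described by

$$H=\frac{\mathbf P^2}{2M}+\frac{\mathbf p^2}{2\mu}-\frac{e^2}{4\pi\epsilon_0\epsilon\rho}+W+V, \tag{2}$$

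where $\boldsymbol\rho=\mathbf r_e-\mathbf r_h$, and $M$ and $\mu$ are the total and reduced masses. $W$ is the image energy of the pair. $V$ is its energy in the static random potential of the boundary, which differs from site to site. In the bulk, the $np$ exciton has energy $E_n=-\mathrm{Ry}/n^2$ and mean-square size $\rho_n^2=\tfrac52n^2(n^2-1)a^2$, where $a$ is the Bohr radius [23].

We measure broadening by the second moment [24]. If a normalized $np$ state $\Psi$ is created at every site, its array-averaged width about an energy $E$ is

$$\delta_n^2=\mathbb E\,\|(H-E)\Psi\|^2, \tag{3}$$

where $\mathbb E$ averages over the disorder. We call the level *resolved* if

$$\delta_n\le\Delta_n\equiv\tfrac12(E_{n+1}-E_n). \tag{4}$$

For a uniform field of random orientation and large $n$, this criterion reads $F\le1.10\,\mathrm{Ry}/(ean^5)$. The usual Inglis–Teller limit [25] is $F_{\rm IT}=2\mathrm{Ry}/(3ean^5)$. The two give values of $n$ that differ by about 10%.

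Consider first a bare island. Its surface charges hop between traps while the sample is warm and become static below a freezing temperature $T_f$. Their Coulomb repulsion smooths their distribution, but a thermal fluctuation remains frozen in.

**Result 1 (bare island).** *Let $\Omega$ lie inside a sphere of radius $R$, and let its surroundings have permittivity at most $\epsilon_o\le\epsilon$. Suppose that a dense layer of surface charges freezes from equilibrium at $T_f$, as specified in Methods. Then, for any $E$ and any state with $\langle\rho^2\rangle=\rho_n^2$,*

$$\delta_n\ge eF_0\rho_n,\qquad F_0^2=\frac{3k_BT_f}{4\pi\epsilon_0(\epsilon+2\epsilon_o)R^3}. \tag{5}$$

The proof is in Supplemental Sec. A. The bound depends on neither the shape nor the trap density. For a sphere of radius 1.4 μm, "dense" means a density well above $2\times10^9\ \mathrm{cm^{-2}}$.

We take $R=1.4$ μm and $\epsilon_o=5$, which covers a quartz substrate. At $T_f=300$ K, Eq. (5) gives $F_0=15.25$ V/cm, and every level above $n=7$ fails Eq. (4) (Table I). This failure is not caused by rare, strongly perturbed sites. The expected fraction of the crystal in which the field is below $F_{\rm IT}$ for $n=14$ is less than $10^{-4}$.

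The value of $T_f$ is unknown, and illumination may lower it. We therefore also evaluate the bound at 6.3 K, the stage temperature of Ref. [8]. The ceiling is then $n=11$.

Now enclose the island, including its underside, in a semitransparent conductor. Each interface charge pairs with its image to form a small dipole. The remaining disorder is a random boundary potential $v$. We assume that its mean is uniform and that, for every function $g$ on the boundary,

$$\mathrm{Var}\oint g\,v\,dA\le S\oint g^2\,dA. \tag{6}$$

Independent charges of areal density $\sigma$ at depth $t$ give $S=\sigma(et/\epsilon_0\epsilon)^2$. Independent work-function patches of area $A_p$ and rms height $v_0$ give $S=v_0^2A_p$.

The conductor also attracts the carriers and may absorb them. To control both effects, we use a state that vanishes near the interface,

$$\Psi\propto e^{i\mathbf k\cdot\mathbf X}\,\chi(X)\,f(\rho)\,\phi_{np}(\boldsymbol\rho). \tag{7}$$

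Here $\mathbf X$ is the center of mass, $\mathbf k$ is the photon wave vector in the crystal, and $\phi_{np}$ is a real hydrogenic orbital. The envelope is $\chi\propto(1-X^2/b^2)^2$ for $X<b$ and zero otherwise. The cutoff $f$ falls from 1 to 0 between $\rho_1\ge2n^2a$ and $\rho_2=\rho_1+w$. Define

$$s=\frac1R\Big(b+\frac{|m_e-m_h|}{2M}\rho_2\Big),\qquad h=1-2s^2-\frac{\rho_2^2}{2R^2},$$

$$\eta=\exp\!\Big\{-n\Big[\sqrt{y(y-2)}-\operatorname{arccosh}(y-1)\Big]\Big\},\qquad y=\frac{\rho_1}{n^2a}. \tag{8}$$

**Result 2 (shielded island).** *Let $\Omega$ be convex, contain the sphere of radius $R$ about the origin, and be enclosed by a conductor satisfying Eq. (6). Suppose $h>0$ and $\eta<1$. Then the width of the state (7) about the bulk optical energy $E=E_n+\hbar^2k^2/2M$ obeys*

$$\delta_n^2\le\frac{(\delta_{\rm im}+\delta_{\rm kin}+\delta_{\rm cut})^2+\delta_{\rm tr}^2+\delta_v^2}{1-\eta^2}, \tag{9}$$

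*where*

$$\delta_v=\frac{e\rho_n}{R^2}\sqrt{\frac{(3+5s^2)\,S}{2\pi h^{5/2}}},\qquad \delta_{\rm im}=\sqrt{\frac{63}{8}}\;\frac{1+s^2}{h^{3/2}}\;\mathrm{Ry}\,\frac{n^4a^3}{R^3},$$

$$\delta_{\rm kin}=\sqrt{\frac{495}{2}}\,\frac{\hbar^2}{2Mb^2},\qquad \delta_{\rm tr}=\sqrt{\frac{11}{3}}\,\frac{\hbar^2k}{Mb},\qquad \delta_{\rm cut}=4\eta\,\mathrm{Ry}\Big(\frac{a}{nw}+\frac{a^2}{w^2}\Big). \tag{10}$$

These terms describe interface disorder, image forces, localization, transit through the envelope, and truncation of the orbital, respectively. They are derived in Supplemental Secs. B–D.

**Table I. Bounds on the exciton width for $R=1.4$ μm.** Energies are in μeV. The shielded island has $\sigma=10^{11}\ \mathrm{cm^{-2}}$ and $t=1$ nm, so that $\sqrt S=76.3$ mV·nm. Bold entries violate Eq. (4).

| $n$ | $\rho_n$ (nm) | $\Delta_n$ | Bare, $T_f=300$ K | Bare, $T_f=6.3$ K | Shielded |
|---|---|---|---|---|---|
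| 5 | 42.0 | 540.6 | ≥ 64 | ≥ 9 | ≤ 8.1 |
| 7 | 83.2 | 211.6 | ≥ 126 | ≥ 18 | ≤ 9.2 |
| 8 | 109.0 | 145.0 | **≥ 166** | ≥ 24 | ≤ 10.1 |
| 11 | 206.8 | 58.4 | **≥ 315** | ≥ 45 | ≤ 15.0 |
| 12 | 246.2 | 45.4 | **≥ 375** | **≥ 54** | ≤ 17.5 |
| 13 | 289.1 | 36.1 | **≥ 440** | **≥ 63** | ≤ 20.5 |
| 14 | 335.4 | 29.1 | **≥ 511** | **≥ 74** | ≤ 26.1 |

Both results apply to a sphere of diameter 2.8 μm. For $T_f=300$ K, shielding raises its highest resolved level from at most 7 to at least 14 and reduces the $14p$ width by a factor of at least 19. The stricter criterion $\delta_n\le0.6\Delta_n$, which corresponds to the Inglis–Teller field, is still met at $n=13$. By Chebyshev's inequality, at least 85%, 67%, and 19% of the spectral weight of $\Psi$ lies within $\pm\Delta_n$ of the bulk line for $n=12$, 13, and 14.

Equation (9) is centered on the same energy for every admissible island. It therefore also bounds the site-to-site scatter in an array whose islands differ in size and shape.

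The bound cannot be improved greatly at this disorder strength. For a shielded sphere with independent charges, $\delta_n\ge e\rho_n\sqrt{3S/4\pi}/R^2$ (Sec. C), which excludes $n\ge20$. The dependence on $S$ is weak. Increasing $\sqrt S$ threefold or tenfold leaves $n=12$ or $n=9$ resolved, respectively.

The gain is sufficient to reach the size condition for blockade. The sphere has a volume of 11.5 μm³, while Eq. (1) gives $V_b=0.023$, $0.25$, and $5.8$ μm³ for $n=5$, 7, and 11. For $n=13$ and 14 it gives 19 and 32 μm³. Only the shielded sphere is thus smaller than the blockade volume of a level that it resolves. At $T_f=300$ K, a bare sphere would need a diameter of about 19 μm to resolve $n=14$, and it would then hold more than 100 blockade volumes. This is the volume criterion of Ref. [5]. We have not calculated photon correlations.

The shield has thermal charge fluctuations of its own, but they are fast. For a sheet resistance $R_s=100\ \Omega$, the dipole mode of a spherical shell relaxes in $\tau_c=R_s\epsilon_0(\epsilon+2\epsilon_o)R/2\approx10^{-14}$ s. The motionally narrowed width is of order $2(eF_0\rho_n)^2\tau_c/\hbar\approx0.2$ μeV for $n=14$ at 6.3 K. This is an estimate that motivates the ideal-conductor model, and it is not part of the proof.

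Several conditions separate these results from a working device:

- **Interior defects.** The shield does not remove charges inside the crystal. For Poisson-distributed defects, 89% of the spheres contain none at $10^{10}\ \mathrm{cm^{-3}}$, and 32% at $10^{11}\ \mathrm{cm^{-3}}$. At the $10^{13}\ \mathrm{cm^{-3}}$ inferred in Ref. [10], shielding alone would not help. The contact must also leave neutral defects un-ionized.
- **Shape and facets.** Contact-potential differences between inequivalent facets are excluded by assumption. Cubes and octahedra, which can now be grown selectively [10], have a single facet family. The islands of Ref. [8] were grown from 700 nm of copper, and a thicker deposit would probably be needed.
- **Signal.** The state (7) carries the oscillator strength of 0.15 μm³ of bulk crystal, or 1.3% of the sphere. The rest of the island may add to the line or to the background.
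- **Other broadening.** Phonons, strain, free carriers, and quantum defects are omitted. Heating was significant in Ref. [8], so Result 1 does not establish what limited that experiment.

## III. Conclusion

We have derived a shape-independent ceiling on the Rydberg series of a bare Cu₂O island with thermally frozen surface charges. Within the same exciton model, a conducting enclosure raises the highest resolved level of a 2.8 μm site from at most $n=7$ (for freezing at 300 K) to at least $n=14$. This exceeds the $n=5$ reported for arrays and the $n=7$–$9$ reported for synthetic films and microcrystals, and it places the site volume below one blockade volume.

The prediction remains to be tested. A direct test would compare low-power resonant spectra of the same high-purity microcrystal before and after enclosure. A shield also screens interactions between sites, so such an array would consist of independent nonlinear elements to be coupled by light, for example through waveguides [11].

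## IV. Methods

### A. Disorder Models

The island has uniform static permittivity $\epsilon$ and a piecewise smooth boundary. Let $G$ be the electrostatic Green's operator of the bare island and its surroundings. The surface-charge fluctuation $\tau$ has the Gaussian (Debye–Hückel) weight $\exp(-\mathcal F/k_BT_f)$, with

$$\mathcal F=\tfrac12\langle\tau,G\tau\rangle+\frac{k_BT_f}{2e^2\sigma}\oint\tau^2dA. \tag{11}$$

The dense limit is $\sigma\to\infty$. The charges are static during an exciton lifetime.

In a shielded island, a charge $\pm e$ at depth $t\ll R$ below the boundary point $\mathbf y_i$ is represented by its dipole-layer potential, $v=\pm(et/\epsilon_0\epsilon)\,\delta^2(\mathbf y-\mathbf y_i)$. Poisson statistics then give Eq. (6) with equality. For independent patches, Eq. (6) follows from the Cauchy–Schwarz inequality on each patch.

### B. Evaluation of the Bounds

We use $\epsilon=7.5$, $m_e=0.99m_0$, and $m_h=0.58m_0$ [26]. These give $\mathrm{Ry}=88.46$ meV, $a=1.0852$ nm, and $\hbar^2/2M=24.27$ meV·nm². We take $k=0.033\ \mathrm{nm^{-1}}$, corresponding to a refractive index of 3.

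The choices $b=420$ nm, $\rho_1=600$ nm, and $w=100$ nm give $s=0.3653$ and $h=0.6081$. Hence $(1+s^2)h^{-3/2}<2.4$ and $(3+5s^2)h^{-5/2}<12.8$. In μeV,

$$\delta_v\le0.0556\,(\rho_n/\mathrm{nm}),\quad \delta_{\rm im}\le2.78\times10^{-4}n^4,\quad \delta_{\rm kin}\le2.17,\quad \delta_{\rm tr}\le7.31.$$

For $n=14$, $\eta=0.0122$ and $\delta_{\rm cut}=3.84$ μeV, so Eq. (9) gives $(16.69^2+7.31^2+18.65^2)^{1/2}\approx26.1$ μeV. For $n=13$, $\eta<5.5\times10^{-4}$ and $\delta_{\rm cut}<0.2$ μeV. For $2\le n\le13$, no term exceeds its value at $n=14$, so all these levels are resolved.

## Data and Code Availability Statement

No experiment or simulation was performed. All calculated values follow by substitution in the formulas given.

---

# Supplemental Material

Write $\bar H=\mathbb EH$. Since $V$ is a multiplication operator, Eq. (3) splits exactly into

$$\delta_n^2=\|(\bar H-E)\Psi\|^2+\int|\Psi|^2\,\mathrm{Var}\,V\;d^3r_e\,d^3r_h. \tag{S1}$$

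Let $q=e(\delta_{\mathbf r_h}-\delta_{\mathbf r_e})$ be the charge of the pair, and let $\mathcal B$ be the ball of radius $R$. We spread each point charge over a small sphere to make the energies finite. By the mean-value property, this does not change the differences of energies used below.

Dirichlet's principle states that

$$\langle q,Gq\rangle=\sup_u\Big[2\langle q,u\rangle-\epsilon_0\!\int\epsilon(\mathbf x)|\nabla u|^2d^3x\Big]. \tag{S2}$$

For a grounded enclosure, with Green's operator $G^D_\Omega$, the supremum is restricted to functions that vanish outside $\Omega$. The energy therefore decreases when the permittivity increases or the enclosure shrinks.

## A. Frozen Surface Charges on a Bare Island

The random energy is $V=\langle q,G\tau\rangle$. In the dense limit of Eq. (11), the variance of this linear functional is

$$\frac{\mathrm{Var}\,V}{k_BT_f}=\sup_\tau\big[2\langle q,G\tau\rangle-\langle\tau,G\tau\rangle\big]=\langle q,Gq\rangle-\inf_\tau\langle q-\tau,G(q-\tau)\rangle.$$

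The minimizing $\tau$ makes the potential of $q-\tau$ vanish on $\partial\Omega$, and hence outside it. Its total charge is zero because $q$ is neutral, so fixing the island's net charge changes nothing. Thus

$$\mathrm{Var}\,V=k_BT_f\langle q,(G-G_\Omega^D)q\rangle, \tag{S3}$$

a fluctuation relation of the type derived in Ref. [19].

Let $G_{\mathcal B}$ correspond to permittivity $\epsilon$ inside $\mathcal B$ and $\epsilon_o$ outside. Since $\Omega\subset\mathcal B$, Eq. (S2) gives $G\ge G_{\mathcal B}$ and $G^D_\Omega\le G^D_{\mathcal B}$.

Inside the ball, the image part of either kernel is

$$\frac1{4\pi\epsilon_0\epsilon R}\sum_{l\ge0}c_l\Big(\frac{rr'}{R^2}\Big)^lP_l(\cos\theta).$$

For the conductor, $c_l=-1$. For the dielectric, $c_l=(\epsilon-\epsilon_o)(l+1)/[l\epsilon+(l+1)\epsilon_o]$ [27]. Therefore

$$G_{\mathcal B}-G_{\mathcal B}^D=\frac1{4\pi\epsilon_0R}\sum_{l\ge0}\frac{2l+1}{l\epsilon+(l+1)\epsilon_o}\Big(\frac{rr'}{R^2}\Big)^lP_l(\cos\theta).$$

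Each term is a positive semidefinite kernel by the addition theorem. The $l=1$ term is $F_0^2\,\mathbf r\cdot\mathbf r'/k_BT_f$. Keeping only this term gives

$$\mathrm{Var}\,V\ge e^2F_0^2\rho^2 \tag{S4}$$

for all positions of the two carriers. Substitution in Eq. (S1) proves Result 1. ∎

Letting $\rho\to0$ in Eq. (S4) shows that the field at each point is Gaussian with variance at least $F_0^2$ in every direction. Its probability density is thus at most $(2\pi F_0^2)^{-3/2}$. The probability that its magnitude is below $F$ is at most $0.27(F/F_0)^3$. With $F_{\rm IT}=1.01$ V/cm for $n=14$ and $T_f=300$ K, this is $8\times10^{-5}$.

For a sphere, finite $\sigma$ can be treated exactly because the spherical harmonics of $\tau$ are independent. The mode $\tau_1\cos\theta$ produces a uniform field of magnitude $F=\tau_1/[\epsilon_0(\epsilon+2\epsilon_o)]$ and has

$$\mathcal F=\frac{2\pi}3\epsilon_0(\epsilon+2\epsilon_o)R^3F^2\Big(1+\frac{\sigma_*}{\sigma}\Big),\qquad\sigma_*=\frac{\epsilon_0(\epsilon+2\epsilon_o)k_BT_f}{e^2R}.$$

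Hence $F_0^2$ is divided by $1+\sigma_*/\sigma$. At 300 K, $\sigma_*=1.8\times10^9\ \mathrm{cm^{-2}}$, so $F_0$ changes by less than 1% at $\sigma=10^{11}\ \mathrm{cm^{-2}}$.

## B. Image Energy in a Shielded Island

Now $\mathcal B\subset\Omega$. The image energy is $W=\tfrac12\langle q,(G_\Omega^D-G_\infty)q\rangle$, where $G_\infty$ describes the bulk. Equation (S2) gives $G_{\mathcal B}^D\le G_\Omega^D\le G_\infty$, so $|W|$ is at most its value for the ball.

In this section and the next, lengths are in units of $R$ unless $R$ appears explicitly. Define

$$A=1-r_e^2,\quad B=1-r_h^2,\quad\alpha=A^{-1/2},\quad\beta=B^{-1/2},\quad\mathbf c=\tfrac12(\mathbf r_e+\mathbf r_h).$$

The midpoint is $\mathbf c=\mathbf X+(m_h-m_e)\boldsymbol\rho/2M$, so $c\le s$ on the support of $\Psi$. There,

$$AB\ge1-r_e^2-r_h^2=1-2c^2-\rho^2/2\ge h. \tag{S5}$$

In particular, $h>0$ keeps both carriers strictly inside $\mathcal B$.

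Since $|A-B|=2|\mathbf c\cdot\boldsymbol\rho|$ and $(\sqrt A+\sqrt B)^2\ge4\sqrt{AB}$,

$$(\alpha-\beta)^2=\frac{(A-B)^2}{AB(\sqrt A+\sqrt B)^2}\le\frac{c^2\rho^2}{(AB)^{3/2}}. \tag{S6}$$

Kelvin's image formula and the identity $1-2\mathbf r_e\cdot\mathbf r_h+r_e^2r_h^2=AB+\rho^2$ give, in units of $\mathrm{Ry}\,a/R$,

$$|W|\le\alpha^2+\beta^2-\frac{2}{\sqrt{AB+\rho^2}}\le(\alpha-\beta)^2+\frac{\rho^2}{(AB)^{3/2}}.$$

The second step uses the convexity of $x^{-1/2}$. Applying Eqs. (S5) and (S6) and restoring units,

$$|W|\le\frac{1+s^2}{h^{3/2}}\,\frac{\mathrm{Ry}\,a\,\rho^2}{R^3}. \tag{S7}$$

For a $p$ orbital, $\langle\rho^4\rangle=n^4(63n^4-35n^2-28)a^4/8\le63n^8a^4/8$ [23]. With $\chi$ and $\phi_{np}$ normalized and $0\le f\le1$, it follows that $\|W\chi f\phi_{np}\|\le\delta_{\rm im}$.

## C. Interface Disorder in a Shielded Island

Let $P_\Omega(\mathbf r,\mathbf y)$ be the Poisson kernel. It is nonnegative and integrates to one over $\mathbf y\in\partial\Omega$. Then

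$$V=e\oint g_\Omega v\,dA,\qquad g_\Omega(\mathbf y)=P_\Omega(\mathbf r_h,\mathbf y)-P_\Omega(\mathbf r_e,\mathbf y).$$

A uniform mean of $v$ drops out, and Eq. (6) gives $\mathrm{Var}\,V\le e^2S\oint g_\Omega^2dA$.

We first reduce a convex island to the ball. At almost every $\mathbf y\in\partial\Omega$ there is a tangent plane, at a distance $d\le|\mathbf y|$ from the origin. The Green's function of the corresponding half-space dominates that of $\Omega$, and both vanish at $\mathbf y$. Comparing normal derivatives and using $|\mathbf y|\ge1$,

$$P_\Omega(0,\mathbf y)\le\frac{d}{2\pi|\mathbf y|^3}\le\frac1{2\pi}. \tag{S8}$$

Take a concentric ball $\mathcal B'$ of radius $R'<1$. Since $P_\Omega(\cdot,\mathbf y)$ is harmonic,

$$g_\Omega(\mathbf y)=\oint_{\partial\mathcal B'}g_{\mathcal B'}(\mathbf z)P_\Omega(\mathbf z,\mathbf y)\,dA_z.$$

The Cauchy–Schwarz inequality and the mean-value property give

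$$g_\Omega(\mathbf y)^2\le4\pi R'^2P_\Omega(0,\mathbf y)\oint_{\partial\mathcal B'}g_{\mathcal B'}(\mathbf z)^2P_\Omega(\mathbf z,\mathbf y)\,dA_z.$$

The prefactor is at most 2 by Eq. (S8). Integrating over $\mathbf y$ and letting $R'\to1$,

$$\oint_{\partial\Omega}g_\Omega^2\,dA\le2\oint_{\partial\mathcal B}g_{\mathcal B}^2\,dA. \tag{S9}$$

For the ball, orthogonality of the spherical harmonics yields

$$4\pi\oint P_{\mathcal B}(\mathbf r,\mathbf y)P_{\mathcal B}(\mathbf r',\mathbf y)\,dA=\sum_l(2l+1)(rr')^lP_l(\cos\theta)=\frac{1-r^2r'^2}{(1-2\mathbf r\cdot\mathbf r'+r^2r'^2)^{3/2}}. \tag{S10}$$

Therefore

$$D\equiv4\pi\oint g_{\mathcal B}^2\,dA=2\alpha^4-\alpha^2+2\beta^4-\beta^2-\frac{2(A+B-AB)}{(AB+\rho^2)^{3/2}}.$$

Convexity gives $(AB+\rho^2)^{-3/2}\ge(AB)^{-3/2}-\tfrac32\rho^2(AB)^{-5/2}$. Together with $0\le A+B-AB\le1$, this implies

$$D\le(\alpha-\beta)^2\big[2(\alpha^2+\alpha\beta+\beta^2)-1\big]+\frac{3\rho^2}{(AB)^{5/2}}.$$

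Because $\alpha^2+\beta^2-1=(A+B-AB)/AB\le1/AB$, the bracket is at most $3(\alpha^2+\beta^2-1)+2\le5/AB$. Equations (S5) and (S6) then give $D\le(3+5s^2)\rho^2h^{-5/2}$. Using Eq. (S9) and restoring units,

$$\mathrm{Var}\,V\le\frac{e^2S\,(3+5s^2)}{2\pi R^4h^{5/2}}\,\rho^2. \tag{S11}$$

The integral of Eq. (S11) against $|\chi f\phi_{np}|^2$ is at most $\delta_v^2$.

If $\Omega=\mathcal B$ and Eq. (6) is an equality, the $l=1$ term of Eq. (S10) gives $\mathrm{Var}\,V\ge3e^2S\rho^2/4\pi R^4$. This is the lower bound quoted in the main text. At $n=20$ it gives $\delta_n\ge13.0$ μeV, whereas $\Delta_{20}=10.3$ μeV.

## D. Orbital Tail, Center-of-Mass Motion, and Total Width

Write $\phi_{np}=u(\rho)Y_1/\rho$ with $\int u^2d\rho=1$. In units of $a$, the radial equation is

$$u''=Qu,\qquad Q=\frac1{n^2}-\frac2\rho+\frac2{\rho^2}.$$

For $\rho\ge2n^2$, we have $\kappa^2\le Q\le n^{-2}$, where $\kappa=(n^{-2}-2/\rho)^{1/2}$ is increasing. In this range $u^2$ is convex and tends to zero, so it decreases. Integrating $(u'^2)'=Q\,(u^2)'$ from $\rho$ to infinity gives

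$$\kappa|u|\le|u'|\le|u|/n. \tag{S12}$$

The left inequality and the monotonicity of $\kappa$ imply, for $x\ge0$,

$$|u(\rho_1+x)|\le|u(2n^2+x)|\exp\Big(-\int_{2n^2}^{\rho_1}\kappa\,d\rho\Big)=\eta\,|u(2n^2+x)|.$$

Squaring and integrating over $x$,

$$\int_{\rho_1}^\infty u^2d\rho\le\eta^2,\qquad\|f\phi_{np}\|^2\ge1-\eta^2. \tag{S13}$$

Choose $f$ to be the continuously differentiable step made of two parabolic arcs, so that $|f'|\le2/w$ and $|f''|\le4/w^2$. In physical units, the relative-motion Hamiltonian satisfies

$$(H_{\rm rel}-E_n)f\phi_{np}=-\mathrm{Ry}\,a^2(f''u+2f'u')\,Y_1/\rho.$$

By Eqs. (S12) and (S13), the norm of this function is at most $\delta_{\rm cut}$.

For the envelope, set $x=X/b$. The function $(1-x^2)^2$ has derivative $-4x(1-x^2)$ and Laplacian $20x^2-12$. With weight $x^2$ on $[0,1]$, the squares of these three functions integrate to $128/3465$, $128/315$, and $64/7$. For normalized $\chi$,

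$$\|\mathbf k\cdot\nabla\chi\|^2=\frac{11k^2}{3b^2},\qquad\|\nabla^2\chi\|^2=\frac{495}{2b^4}. \tag{S14}$$

The state (7) has square-integrable second derivatives and vanishes near $\partial\Omega$. The action of $H$ on it is therefore independent of the boundary condition for the carriers. With $\Psi_0=e^{i\mathbf k\cdot\mathbf X}\chi f\phi_{np}$ and $E=E_n+\hbar^2k^2/2M$,

$$e^{-i\mathbf k\cdot\mathbf X}(\bar H-E)\Psi_0=\Big[W\chi f\phi_{np}-\frac{\hbar^2}{2M}(\nabla^2\chi)f\phi_{np}+\chi(H_{\rm rel}-E_n)f\phi_{np}\Big]-i\frac{\hbar^2}{M}(\mathbf k\cdot\nabla\chi)f\phi_{np}.$$

The bracket is real, and its norm is at most $\delta_{\rm im}+\delta_{\rm kin}+\delta_{\rm cut}$. The last term is imaginary, and its norm is at most $\delta_{\rm tr}$. Their squared norms add. Including Eq. (S11) through Eq. (S1) and dividing by $\|\Psi_0\|^2\ge1-\eta^2$ proves Result 2. ∎

Finally, the optical matrix element of a $p$ exciton is proportional to $\nabla\phi_{np}(0)\int\chi\,d^3X$. Since $f=1$ near $\rho=0$, the oscillator strength of $\Psi$ is at least that of a bulk volume $(\int\chi\,d^3X)^2=22\pi b^3/35$. For $b=420$ nm, this volume is 0.146 μm³.
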